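# Reserve Prices Are Nearly Minimax among All Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a seller who knows only bounds on the distribution of bidders' values. Censored bids, price experiments and partially identified auction models all produce such bounds. The seller can fix a reserve price in advance, or use any truthful mechanism, including one that learns demand from the bids it receives. For one item and i.i.d. regular or monotone hazard rate (MHR) values, we prove that a single deterministic reserve attains the minimax regret over all mechanisms, up to an absolute constant. This holds for every set of bounds and every number of bidders. It covers both additive and relative regret against Myerson's optimal revenue.

With $k$ units, we determine how much a fixed reserve can give up. The largest ratio between its minimax regret and that of all mechanisms is $\Theta(\sqrt k)$ for regular distributions and $\Theta(k^{2/3})$ under MHR. The upper bounds do not depend on the number of bidders. As a consequence, the regret that Marla, Xu and Zhou found unavoidable for reserves learned from censored bids is unavoidable, up to a constant, for every truthful auction.

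## 1. Introduction

An auction is also a small survey of demand. Each bid shows what one buyer would pay, and the seller can use it to set the terms for the others without harming anyone's incentives. A reserve price announced in advance makes no use of this information.

When the value distribution is known and regular, there is nothing to learn, and a Vickrey auction with a reserve is optimal [16, 17]. Data rarely reveal that much. Marla, Xu and Zhou [15] study bids censored by past reserves, which leave the distribution of low values unknown. They compute the reserve with the smallest worst-case regret and show that this regret can stay positive however much data is collected.

Their analysis is confined to second-price auctions. Yet the next auction can elicit exactly the low values that the old reserves hid. The regret might therefore come from the auction format rather than from censoring.

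### 1.1 Learning from the bids themselves

Rival bids can be very informative. Suppose one item is offered to $n$ bidders whose values are either all uniform on $[0,4]$ or all uniform on $[1,3]$. The optimal reserves are $2$ and $3/2$, and every fixed reserve has worst-case regret $\Omega(0.45^n)$. Now give the highest bidder the reserve $2$ if some rival bids below $1$, and $3/2$ otherwise. This truthful auction has regret at most $4^{-n}$ (Appendix D). The ratio grows exponentially with $n$.

This example has just two candidate distributions. Data usually leave a whole band of them, which leads to our questions:

> *When the seller knows only bounds on the value distribution, how much regret can any truthful auction avoid that a fixed reserve cannot? How does the answer depend on competition and on supply?*

### 1.2 Main results

We allow arbitrary pointwise bounds on the cumulative distribution function (CDF), combined with regularity or MHR. Regret is measured against each compatible distribution's own optimal revenue.

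**One item.** The best fixed reserve is within an absolute constant of the best mechanism (Theorem 3.1). The constant depends on neither the bounds nor the number of bidders. The competing mechanism may be randomized and asymmetric, may serve lower bidders, and need only be Bayesian incentive compatible. Two compatible distributions certify the lower bound against all such mechanisms at once.

**Several units.** With $k$ units the factor is $O(\sqrt k)$ for regular distributions and $O(k^{2/3})$ under MHR. Both orders are attained (Theorem 3.2). Thus supply, rather than the number of bids, limits the value of learning within the auction.

**Censored bids.** Some truthful auction has zero regret exactly when some reserve does. The reserve rule of [15] is, up to a constant and its estimation error, minimax among all data-driven auctions (Corollary 3.3).

**Why the bids do not help.** The decision to sell is hardest when few bids are high. The many low bids then reveal the lower part of the distribution, but not where it will turn next. We show that if every reserve does badly, the band contains two distributions that agree at low values and call for opposite decisions just above. The difficulty is to find such a pair without reducing the probability of the disputed event, which can be exponentially small in $n$.

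### 1.3 Related work

The closest paper is Marla, Xu and Zhou [15]. Besides computing the minimax reserve under censoring, they show that randomizing the reserve gains at most a factor of two. They do not consider rules that respond to the current bids. We borrow their device of replacing part of a cumulative hazard by a chord.

Robust auction design has compared reserves with all mechanisms for particular kinds of information. Anunrojwong, Balseiro and Besbes [5, 6] solve the single-item problem when only the support is known, and Anunrojwong [4] extends the solution to $k$ units. Their benchmark is the revenue obtainable with known *values*. Ours is the revenue obtainable with a known *distribution*, so our regret vanishes as the bounds tighten. The authors of [6] ask how other side information, including shape, affects near-optimal mechanisms.

With shape information alone, the benchmark is usually Myerson's revenue. Fu et al. [11] show that randomization improves on the second-price auction for regular bidders. Allouah and Besbes [1], Hartline, Johnsen and Li [13], and Anunrojwong [3] obtain optimality results under scale invariance or related conditions. In particular, [3] proves that the second-price auction is the best scale-free mechanism under MHR. These results are exact, but allow no bounds on the CDF. Ours hold up to constants and allow all bounds.

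Quantile information has been studied for a single buyer [2, 8]. In auction econometrics, Haile and Tamer [12] derive CDF bounds from English auctions, and subsequent work selects a reserve under partial identification [7]. For regular or MHR values, our theorem justifies that restriction to reserves under the regret criterion. We know of no earlier comparison with all mechanisms under general CDF bounds.

Setting each bidder's price from rival bids goes back at least to Segal [18]; see also [9]. Our exponents correspond to the sample complexity of monopoly pricing found by Huang, Mansour and Roughgarden [14]. We use their quadratic-growth idea and, as they do, the two-point testing method. Their hard pairs are chosen freely, whereas ours must fit inside an arbitrary given band.

### 1.4 Organization and notation

Section 2 sets out the model and Section 3 states the results. Section 4 reduces the main theorem to two propositions, and Section 5 concludes. The appendices contain the remaining proofs.

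We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a_+=\max\{a,0\}$.

## 2. Model and Objective

### 2.1 Auction model and revenue

The seller offers $k\ge1$ identical units to $n>k$ risk-neutral bidders, each of whom wants one unit. Values $V_1,\dots,V_n$ are i.i.d. from a continuous CDF $F$ with $F(0)=0$ and finite mean. Write $S=1-F$, let $h$ be the hazard rate, and let $\phi(v)=v-1/h(v)$ be the virtual value.

**Definition 2.1 (Shape classes).** Put $\Gamma(q)=-\log q$ for the MHR class and $\Gamma(q)=1/q-1$ for the regular class. A distribution belongs to the class if $Z=\Gamma(S)$ is convex on $[0,\infty)$, with the value $+\infty$ allowed.

These conditions say that $h$, respectively $\phi$, is nondecreasing [10]. The single-bidder revenue $\rho(v)=vS(v)$ is then unimodal, and its maximizers are the *monopoly prices*. Let $v(q)$ be the price with quantile $q=S(v)$. The revenue curve $\Phi(q)=q\,v(q)$ is concave, with slope $\phi(v(q))$.

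Put $J(q)=\mathbb E\min\{k,\mathrm{Bin}(n,q)\}$. The Vickrey auction with reserve $r$ earns

$$R_F(r)=rJ(S(r))+k\int_r^\infty \Pr[\mathrm{Bin}(n,S(v))>k]\,dv. \tag{2.1}$$

This is nondecreasing in $S$. With the *weight* $w(q)=J'(q)=n\Pr[\mathrm{Bin}(n-1,q)\le k-1]$, differentiation gives $R_F'=w(S)\rho'$. Hence

$$R_F(s)-R_F(r)=\int_{S(r)}^{S(s)}\Phi'(q)\,w(q)\,dq. \tag{2.2}$$

So $R_F$ is unimodal, and every monopoly price attains its maximum $R_F^*$. Also $R_F(r)\to0$ as $r\to\infty$.

### 2.2 Bounds on the distribution

**Definition 2.2 (Band).** Fix a shape class and arbitrary functions $\underline F,\overline F$. The *band* $\mathcal A$ is the set of distributions in the class with $\underline F\le F\le\overline F$. We assume that it is nonempty.

Bids censored at $\lambda$ give bounds that coincide on $[\lambda,\infty)$ and are vacuous below. Price experiments give bounds at finitely many prices. Support restrictions, confidence bands and the bounds of [12] are further examples.

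### 2.3 Minimax regret

A *mechanism* $M$ consists of measurable allocation probabilities $\chi_i(v_1,\dots,v_n)\in[0,1]$ with $\sum_i\chi_i\le k$, together with integrable payments. It may depend on $\mathcal A$ but not on $F$. It must be Bayesian incentive compatible and interim individually rational under every $F\in\mathcal A$. This includes all randomized dominant-strategy auctions.

Myerson's identity [16, 17] gives

$$\mathrm{Rev}(M,F)\le\mathbb E\sum_i\phi(V_i)\chi_i,\qquad R_F^*=\mathbb E\sum_{j\le k}\phi(V_{(j)})_+, \tag{2.3}$$

where $V_{(j)}$ is the $j$th highest value. Write $\mathrm{Reg}(M,F)=R_F^*-\mathrm{Rev}(M,F)$.

**Definition 2.3 (Minimax regret).** Take $\nu(F)=1$ for additive regret, or $\nu(F)=R_F^*$ for relative regret. Define

$$\Delta_{\rm res}=\inf_{r\ge0}\sup_{F\in\mathcal A}\frac{R_F^*-R_F(r)}{\nu(F)},\qquad \Delta_{\rm all}=\inf_M\sup_{F\in\mathcal A}\frac{\mathrm{Reg}(M,F)}{\nu(F)}.$$

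## 3. Reserve Prices versus All Mechanisms

Put $\kappa(k)=\sqrt k$ for the regular class and $\kappa(k)=k^{2/3}$ for the MHR class.

**Theorem 3.1 (Near-optimality of a fixed reserve).** *There is an absolute constant $C$ such that, for both shape classes, both regret criteria, all $1\le k<n$ and every band,*

$$\Delta_{\rm all}\le\Delta_{\rm res}\le C\kappa(k)\,\Delta_{\rm all}.$$

*More precisely, for every $0<B<\Delta_{\rm res}$ there are $F_-,F_+\in\mathcal A$ such that every mechanism has $\mathrm{Reg}(M,F)/\nu(F)\ge B/(C\kappa(k))$ for at least one of them.*

For a single item, the search over all mechanisms thus reduces, up to a constant, to a search over one number. With more units, the dependence on $k$ cannot be improved.

**Theorem 3.2 (Matching lower bound).** *Let $n=k+1$, and let $\mathcal A$ consist of all distributions in the class that are supported in $[1,2]$. Under either criterion, $\Delta_{\rm res}\gtrsim\kappa(k)\,\Delta_{\rm all}$.*

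We now return to the model of [15], with one item and additive regret. The true distribution $G$ satisfies $0<G(\lambda)<1$, and $\mathcal A$ consists of the distributions in the class that agree with $G$ on $[\lambda,\infty)$. Let $A=-\log(1-G(\lambda))$, and let $h_0\in(0,\infty)$ be the hazard just above $\lambda$. A *data-driven auction* maps the censored records to a mechanism.

**Corollary 3.3 (Censored bids).**

1. *Under MHR, $\Delta_{\rm all}=0$ if and only if $\lambda h_0\le1$ or $A=\lambda h_0$. For regular distributions, $\Delta_{\rm all}=0$ if and only if $\lambda h_0\le1$.*
2. *At every sample size, every data-driven auction has expected regret at least $\Delta_{\rm res}/C$ in the worst case over $\mathcal A$.*
3. *Suppose $G$ is MHR, $\lambda h_0\ge1$, and its density is twice continuously differentiable on some interval $[\lambda,\lambda+b]$. With $N$ records at $\lambda$, the plug-in reserve of [15] has expected worst-case regret at most $C\Delta_{\rm all}+O(N^{-2/5})$.*

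*Proof.* The conditions in part 1 characterize $\Delta_{\rm res}=0$ [15, Theorem 3.6 and Proposition 6.1]. For part 2, the records have the same law under every $F\in\mathcal A$, so averaging over them produces a single mechanism. For part 3, [15, Theorem 5.5] gives the bound $\Delta_{\rm res}+O(N^{-2/5})$. In each case apply Theorem 3.1. ∎

## 4. From Conflicting Optima to Indistinguishable Bids

If no reserve is good for the whole band, then some reserve is too high for one distribution and too low for another. The bids may easily tell these two apart, as in Section 1.1. We use the room between them to build a pair that the bids cannot separate.

### 4.1 Lines and peaks

Fix $F_1,F_2\in\mathcal A$ and let $F_0=\max\{F_1,F_2\}$. Subscripts refer to these three distributions. Thus $Z_0=\max\{Z_1,Z_2\}$ and $\rho_0=\min\{\rho_1,\rho_2\}$. Put $m_0=\max\rho_0>0$.

Call a distribution in the class *feasible* if $\min\{Z_1,Z_2\}\le Z\le Z_0$. Every feasible distribution lies in $\mathcal A$. This is the only property of bands that we use.

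A *line* is an affine function $\ell$ of the price with positive slope. We read it as $\Gamma$ of a survival function, which may exceed one. An MHR line has constant hazard, equal to its slope. A regular line has constant virtual value, and is also straight in the $(q,\Phi)$ plane. A line *passes through* $(p,q)$ if $\ell(p)=\Gamma(q)$.

A line is *admissible* if $\ell\le Z_0$. *Cutting* a feasible distribution by an admissible line means replacing $Z$ with $\max\{Z,\ell\}$. The result is again feasible.

**Definition 4.1 (Peak).** A *peak* consists of:

- a point $(p,q)$ with $q\le S_i(p)$ for some $i\in\{1,2\}$, and with *excess* $E=pq-m_0>0$;
- a quantile $\bar q\in(q,1)$;
- a number $\eta>0$ such that the line through $(p,q)$ with virtual value $-\eta$ at $p$ is admissible;
- under MHR, a *margin* $x\in(0,1/2]$ such that the lines through $(p,q)$ with hazards $(1\pm x)/p$ are admissible.

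Its *score* is

$$\mathsf V=w(\bar q)\min\{E,\ \eta(\bar q-q),\ px^2\},$$

with the last term omitted for the regular class.

At a peak, revenue can be made to fall away on both sides, with room underneath to move the optimum. The last term appears because MHR forces the revenue curve to bend.

### 4.2 Two propositions

The first proposition is geometric. It turns a conflict between two distributions into a peak.

**Proposition 4.2 (Conflicts create peaks).** *Suppose $F_1,F_2$ have monopoly prices $s_1<r<s_2$, and that*

$$L=R_1^*-R_1(r)>0,\qquad U=R_2^*-R_2(r)>0.$$

*Then there is a peak satisfying one of the following:*

*(a) $\mathsf V\gtrsim U$ and $q\le S_2(p)$;*

*(b) $\mathsf V\gtrsim\min\{L,U\}$ and $p\min\{k,nq\}\lesssim R_0^*$.*

The second is statistical. It turns a peak into a lower bound for all mechanisms.

**Proposition 4.3 (Peaks force regret).** *Given a peak with $q\le S_i(p)$, there are feasible $F_-,F_+$ such that every mechanism satisfies*

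$$\mathrm{Reg}(M,F_-)+\mathrm{Reg}(M,F_+)\gtrsim \mathsf V/\kappa(k).$$

*Moreover, $R^*_{F_\pm}\le\min\{R_i^*,\ R_0^*+p\min\{k,nq\}\}$.*

### 4.3 Proof of Theorem 3.1

Fix $0<B<\Delta_{\rm res}$. For each $F\in\mathcal A$, the set

$$I_F=\{r\ge0:R_F^*-R_F(r)\le B\nu(F)\}$$

is a closed interval containing the monopoly prices. If it is unbounded, it equals $[0,\infty)$, because $R_F\to0$. If these intervals intersected pairwise, they would therefore share a point, contradicting $B<\Delta_{\rm res}$.

So there are $F_1,F_2$ and a price $r$ strictly between $I_{F_1}$ and $I_{F_2}$. Then $s_1<r<s_2$, $L>B\nu(F_1)$ and $U>B\nu(F_2)$. Apply Propositions 4.2 and 4.3.

In case (a), take $i=2$, so that $\nu(F_\pm)\le\nu(F_2)$. In case (b), $R_0^*\le\min\{R_1^*,R_2^*\}$ gives $\nu(F_\pm)\lesssim\min\{\nu(F_1),\nu(F_2)\}$. In both cases $\mathsf V\gtrsim B\nu(F_\pm)$, which proves the two-distribution statement. Letting $B\uparrow\Delta_{\rm res}$ completes the proof. ∎

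## 5. Conclusion

Under bounds on the value distribution, a seller of one item gains at most a constant factor by using the current bids, randomizing, or departing from the second-price format. The regret caused by censoring is therefore a property of the information. With $k$ units, learning within the auction can gain a factor of order $\sqrt k$ or $k^{2/3}$, and no more.

We have not optimized the constant, and our proof gives a large one. We do not identify the exact minimax mechanism. We assume i.i.d. values, and our mechanisms do not ask bidders to report the distribution. The best constant for one item and the case of asymmetric bidders remain open.

## Appendix A. Weights and Lines

The function $w/n$ is the survival function of the $\mathrm{Beta}(k,n-k)$ distribution. It is therefore log-concave and decreases strictly from $1$ to $0$. For $q<1$, define the *scale* $d(q)$ by $w(q+d(q))=w(q)/2$.

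**Lemma A.1 (Weights).** *The scale is nonincreasing, and $d(q')\ge d(q)/2$ for $q\le q'\le q+d(q)/2$. For $D\ge0$,*

$$w(q+Dd(q))\le2^{1-D}w(q),\qquad \int_q^1\Big(1+\frac{z-q}{d(q)}\Big)w(z)\,dz\lesssim d(q)w(q).$$

*Also $J(q)\ge kq$ and $J(q)\gtrsim\min\{k,nq\}$.*

*Proof.* Log-concavity gives the monotonicity of $d$ and the decay bound, which implies the integral bound. Since $q+d(q)$ is increasing, $d(q')\ge d(q)-(q'-q)$. Finally, $J$ is concave with $J(0)=0$, $J(1)=k$ and $J(k/n)\ge k-\sqrt k/2\ge k/2$. ∎

Supporting lines of $Z_0,Z_1,Z_2$ are admissible. So are convex combinations of admissible lines, and lines lying below an admissible line. If two admissible lines pass through a point, every line through that point with an intermediate slope is admissible.

**Lemma A.2 (Chords).** *Let $Z$ be feasible, with revenue at least $m_0$ at two prices. If the chord of $Z$ between them has positive slope, it extends to an admissible line.*

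*Proof.* Outside the two prices the line lies below $Z\le Z_0$. Revenue along a line is quasiconcave, so between them it is at least $m_0\ge\rho_0$. ∎

**Lemma A.3 (MHR monopoly prices).** *Let $F$ be MHR with monopoly price $s$. The line with slope $1/s$ through $(s,S(s))$ supports $Z$, and $S(s)\ge1/e$. If $s<r\le p$ and the hazard is at most $(1+x)/p$ on $(s,r)$, then*

$$\phi\le p\min\{x,1\}\ \text{ on }(s,r),\qquad \rho(s)-\rho(r)\le px^2.$$

*Proof.* The price $s$ maximizes $\log v-Z(v)$, so $1/s$ is a subgradient of $Z$ at $s$. Evaluating the supporting line at zero gives $Z(s)\le1$. Next, $\phi\le p-p/(1+x)$ and $-\rho'=S\,(vh-1)\le x$ on $(s,r)$. Since $s\ge p/(1+x)$, we have $r-s\le px$. ∎

## Appendix B. Proof of Proposition 4.3

Put $m=pq$ and $g=\mathsf V/(1400\,w(\bar q))$.

**Step 1: a distribution with its optimum at the peak.** Cut $F_i$ by the lines in Definition 4.1. In the regular class, cut also by the line of constant revenue $m$, which is admissible because $m>m_0$.

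Finally, take the maximum with $Z_0((v-a)_+)$, where $a\in[0,p]$ is chosen so that this function equals $\Gamma(q)$ at $p$. This is possible because $S_0(p)<q$. Call the resulting feasible distribution $F$. It has $S(p)=q$, monopoly price $p$, and $\phi\le-\eta$ below $p$.

Shifting values up by $a$ raises optimal revenue by at most $ka$. Also $R_F^*\le nm$. Together with monotonicity in (2.1), this gives

$$R_F^*\le\min\{R_i^*,\ R_0^*+p\min\{k,nq\}\}.$$

The distributions $F_\pm$ below have CDFs at least $F$, so they inherit this bound.

Choose $t<p<t_1<t_2$ with

$$\rho(t)=m-2g,\qquad\rho(t_1)=m-g,\qquad\rho(t_2)=m-3g\ge m_0.$$

Write $\tau,\tau_1,\tau_2$ for their quantiles. Since $\phi\le-\eta$ below $p$, we have $\tau\le q+2g/\eta\le\bar q$. By Lemma A.2, the chords of $Z$ from $t$ to $t_1$ and from $t$ to $t_2$ are admissible.

**Step 2: a fan of lines.** Let $\ell_y$ be the line through $(t,\tau)$ with hazard $(1+y)/t$ at $t$. We find $\sigma\in(0,1/2]$ such that the slopes of $\ell_{\pm\sigma}$ lie between those of the two chords, and

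$$t\tau\sigma u\gtrsim g. \tag{B.1}$$

Here $u=1-t/t_1$ in the regular class. Under MHR, $u=t_1/t-1$, and we also obtain $u\le\sigma$.

*Regular class.* The chord to $t_2$ has virtual value $\varepsilon=g/(\tau-\tau_2)<t$. The chord to $t_1$ has virtual value $-g/(\tau-\tau_1)\le-\varepsilon$. The line $\ell_y$ has virtual value $ty/(1+y)$, so $\sigma=\varepsilon/(2t)$ meets the slope requirement.

Concavity of $\Phi$ gives $q-\tau_2\le3(q-\tau_1)$, and hence $\tau-\tau_2\le3(\tau-\tau_1)$. Since $t_1\tau_1>t\tau$, we have $\tau u\ge\tau-\tau_1$. Thus $t\tau\sigma u\ge g/6$.

*MHR class.* Put $\gamma=g/m$. Lemma A.3 gives $m\ge p/e$, so $\gamma\le ex^2/1400$. The two lines with hazards $(1\pm x)/p$ give

$$\log(\rho(v)/m)\le-x|v-p|/p.$$

Since $\log(m/(m-3g))\le4\gamma$, both $t$ and $t_2$ lie within $4\gamma p/x\le p/2$ of $p$. Hence $u_2=t_2/t-1\le16\gamma/x$, and so $u_2^2\le\gamma/2$. Set $\sigma=\gamma/(2u_2)$, so that $\sigma\ge u_2\ge u$.

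The slopes of the chords to $t_2$ and $t_1$, multiplied by $t$, are respectively

$$\frac{\log(1+u_2)+\log\frac{m-2g}{m-3g}}{u_2}\ge1-\frac{u_2}2+2\sigma\ge1+\sigma,$$

$$\frac{\log(1+u)-\log\frac{m-g}{m-2g}}{u}\le1-\frac\gamma u\le1-2\sigma.$$

The second slope is positive, so $\sigma<1/2$. Concavity of $\log\rho$ gives $t_2-p\le4(t_1-p)$, and hence $u\ge u_2/4$. Thus $t\tau\sigma u\ge(m-2g)\gamma/8\gtrsim g$.

In both classes, every $\ell_y$ with $|y|\le\sigma$ is now admissible. It lies below $Z$ on $[0,t]$ and above $Z$ on $[t,t_1]$.

**Step 3: a close pair.** We construct feasible $F_\pm$ that agree with $F$ on $[0,t]$, and an interval $I$ above $t$, with two properties. First, $\rho_-'>0>\rho_+'$ on $I$, and

$$\Sigma:=\int_I\min\{\rho_-',-\rho_+'\}\,dv\gtrsim g/\kappa(k). \tag{B.2}$$

Second, the conditional laws above $t$ have squared Hellinger distance $\int(\sqrt{dP_-}-\sqrt{dP_+})^2\le1/(4k)$. Below, $c\le1/3$ is a sufficiently small absolute constant.

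*Regular class.* Let $\zeta=ck^{-1/2}$ and $y=\zeta\sigma$. Define

$$Z_\pm=\frac{1\pm\zeta}2\max\{Z,\ell_\sigma\}+\frac{1\mp\zeta}2\max\{Z,\ell_{-\sigma}\}.$$

On $I=[t,t_1]$ we have $Z_\pm=\ell_{\pm y}$, so

$$\rho_\pm(v)=\frac{t\tau}{1\pm y(1-t/v)}.$$

Both $\rho_-'$ and $-\rho_+'$ are at least $\frac49t\tau y\,t/v^2$ there. Hence $\Sigma\ge\frac49\zeta t\tau\sigma u$, and (B.1) gives (B.2).

The densities are $Z_\pm'/(1+Z_\pm)^2$. Their ratio, in either order, is at most $((1+\zeta)/(1-\zeta))^3$. The squared Hellinger distance is therefore $O(\zeta^2)$.

*MHR class.* Let $\zeta=ck^{-1/3}$, $y=\zeta\sigma$ and $\omega=\zeta u\le y$. The line $\ell'=\ell_{3y}-2y\omega$ is admissible. It crosses $\ell_{-y}$ at $t(1+\omega/2)$ and crosses $\ell_y$ at $t(1+\omega)$. Define

$$Z_\pm=\max\{Z,\ell_{\pm y},\ell'\}.$$

On $I=[t,t(1+\omega/2)]$ we have $Z_\pm=\ell_{\pm y}$. Using $\rho'=S\,(1-vh)$, both $\rho_-'$ and $-\rho_+'$ are $\gtrsim\tau y$ there. Hence $\Sigma\gtrsim t\tau y\omega=\zeta^2t\tau\sigma u$, which gives (B.2).

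The two distributions differ only on $[t,t(1+\omega)]$. This interval has conditional probability $O(\omega)$, and the density ratio on it is $1+O(y)$. The squared Hellinger distance is $O(y^2\omega)=O(\zeta^3)$.

**Step 4: testing.** Under either distribution, (2.3) bounds regret from below by the expectation of

$$\sum_{j\le k}\phi(V_{(j)})_+-\sum_i\phi(V_i)\chi_i,$$

which is nonnegative at every profile. Virtual values below $t$ are negative. So on the event that at most $k$ values exceed $t$, this quantity equals

$$\sum_i\big[\phi(V_i)_+-\phi(V_i)\chi_i\big],$$

and each term is nonnegative. Keep only the terms with $V_i\in I$. Let $\mathcal E_i$ be the event that at most $k-1$ rivals of bidder $i$ exceed $t$. Since $|\phi|$ times the density equals $|\rho'|$, the sum of the two regrets is at least

$$\sum_i\int_I\min\{\rho_-',-\rho_+'\}\Big(\mathbb E_-[\chi_i(v,V_{-i})\mathbf 1_{\mathcal E_i}]+\mathbb E_+[(1-\chi_i(v,V_{-i}))\mathbf 1_{\mathcal E_i}]\Big)dv.$$

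Condition on which rivals exceed $t$ and on the values of the remaining rivals. This information has the same law under $F_-$ and $F_+$. On $\mathcal E_i$, what remains is at most $k-1$ independent draws from $P_-$ or $P_+$.

Squared Hellinger distance is subadditive over products, and total variation is at most Hellinger distance. The two laws of these draws are therefore within $1/2$ in total variation. The expression in parentheses is thus at least $\Pr(\mathcal E_i)/2=w(\tau)/(2n)$.

The regrets sum to at least $w(\tau)\Sigma/2\gtrsim w(\bar q)g/\kappa(k)$, as required. ∎

## Appendix C. Proof of Proposition 4.2

On $[s_1,s_2]$, the function $\rho_1$ is nonincreasing and $\rho_2$ is nondecreasing. If $\rho_1(r)\le\rho_2(r)$, set $s=r$. Otherwise let $s$ be the largest price in $[r,s_2]$ with $\rho_2(s)\le\rho_1(s)$. Split the loss as

$$U=[R_2(s_2)-R_2(s)]+[R_2(s)-R_2(r)].$$

One of the two terms is at least $U/2$, and we rename that term $U$.

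- If it is the first, then $\rho_1(s)\le\rho_2(s)$. Replace $r$ by $s$, which cannot decrease $L$. This is Case A.
- If it is the second, then $\rho_2\le\rho_1$ on $[r,s]$, and $s$ maximizes $\rho_0$ with $\rho_2(s)=m_0$. This is Case B.

### C.1 Case A: $\rho_1(r)\le\rho_2(r)$

Here $m_0\le\rho_2(r)$. The chord $\ell_2$ of $Z_2$ over $[r,s_2]$ has positive slope because $U>0$, and it is admissible by Lemma A.2. By (2.1), cutting $F_2$ by it cannot decrease $R_2(s_2)-R_2(r)$.

Let $s^*$ maximize revenue along $\ell_2$ on $[r,s_2]$. Let $q^*<q_2$ be the quantiles of $s^*$ and $r$ on this line. Then

$$U\le\int_{q^*}^{q_2}(-\phi)\,w\,dz,$$

where $\phi$ is the virtual value along $\ell_2$. As a function of the quantile, $-\phi$ is nonnegative, nondecreasing and concave on $[q^*,q_2]$.

Put $\delta=\frac12\min\{d(q^*),q_2-q^*\}$. Let $(p,\hat q)$ be the point of $\ell_2$ with $\hat q=q^*+\delta$, and let $-\hat\eta<0$ be its virtual value. Write $g_0=\hat\eta\delta$. Concavity gives $-\phi\le\hat\eta\max\{1,(z-q^*)/\delta\}$ at quantile $z$. Lemma A.1 and monotonicity of $-\phi$ now yield

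$$U\lesssim w(q^*)g_0,\qquad p\hat q-\rho_2(r)\ge g_0. \tag{C.1}$$

Also $\hat q\le S_2(p)$.

**Regular class.** Take $(p,\hat q)$ with $\eta=\hat\eta$ and $\bar q=q^*+2\delta$. Then $\mathsf V\ge w(q^*)g_0/2$, which proves (a).

**MHR class.** Let $h_2$ be the slope of $\ell_2$ and put $x_2=1-ph_2\in(0,1)$. Then $\hat\eta=px_2/(1-x_2)$. We claim that

$$g_0\lesssim px_2^2. \tag{C.2}$$

If $x_2\ge1/2$, this follows from $g_0\le p$. Otherwise $\hat\eta\le2px_2$ and $\delta\le h_2(s^*-p)\le h_2\hat\eta=x_2$.

Let $h_1$ be the right slope of $Z_1$ at $r$, with $h_1=\infty$ if $S_1(r)=0$. Put $x_1=ph_1-1>0$. Every line through $(p,\hat q)$ with slope between $h_2$ and $h_1$ is admissible: it lies below $\ell_2$ to the left of $p$, and below $Z_1$ to the right. If $x_1\ge x_2/3$, the peak used for the regular class therefore has margin $x_2/3$, and (C.2) proves (a).

Suppose now that $x_1<x_2/3$. We move the point toward $F_1$, where the weight is larger. Let $\ell_1$ be the supporting line of $Z_1$ at $r$ with slope $h_1$, and set

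$$\tilde q=e^{-\ell_1(p)},\qquad\Lambda=\hat q-\tilde q,\qquad\tilde d=d(\tilde q),\qquad D=\Lambda/\tilde d.$$

Since $\ell_1(0)\le0$ and $ph_1\le4/3$, we have $\tilde q\ge e^{-4/3}$. Revenue along $\ell_1$ falls after $r$, so $p\tilde q\le\rho_1(r)\le\rho_2(r)$. By (C.1), $p\Lambda\ge g_0$. Since $\tilde q\le S_1(r)$, Lemmas A.1 and A.3 give

$$L\lesssim w(\tilde q)\,p\min\{x_1\tilde d,\ x_1^2\}. \tag{C.3}$$

The admissible line $(1-\theta)\ell_1+\theta\ell_2$ passes through $(p,q_\theta)$, where

$$q_\theta=\tilde q^{\,1-\theta}\hat q^{\,\theta}\le\tilde q+\theta\Lambda.$$

Its slope is $(1+x_1-\theta(x_1+x_2))/p$. At $\theta_0=x_1/(x_1+x_2)<1/4$, its revenue is maximized at $p$, so $m_0\le pq_{\theta_0}$.

For $\theta\in[2\theta_0,1/2]$, this line has slope at most $(1-x_1)/p$. A downward shift of $\ell_1$ through the same point has slope $(1+x_1)/p$. So $(p,q_\theta)$ is a peak with $x=x_1$ and $\eta=px_1$. Since $dq_\theta/d\theta\ge e^{-4/3}\Lambda$, its excess satisfies

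$$E\ge p(q_\theta-q_{\theta_0})\gtrsim\theta p\Lambda.$$

Choose $\theta=\max\{2\theta_0,\theta_1\}$, where $\theta_1=1/(2\max\{1,D\})$.

*If $\theta=\theta_1$,* then $q_\theta\le\tilde q+\tilde d/2$. Take $\bar q=\tilde q+\tilde d$. By (C.3),

$$\mathsf V\gtrsim\min\{L,\ w(\tilde q)\,\theta p\Lambda\}.$$

When $D\ge1$, we have $\theta p\Lambda=p\tilde d/2$, so the second term is $\gtrsim L$. When $D<1$, we have $\theta p\Lambda\ge g_0/2$ and $w(\tilde q)\ge w(\hat q)\ge w(q^*)/2$, so it is $\gtrsim U$.

*If $\theta=2\theta_0>\theta_1$,* then $D>1$, $\theta>1/(2D)$ and $x_1\ge\theta_0x_2\ge x_2/(4D)$. Take $\bar q=\tilde q+3\Lambda/4$. Log-concavity and Lemma A.1 give

$$w(\bar q)\ge w(\tilde q)^{1/4}w(\hat q)^{3/4}\ge2^{(D-1)/4}w(\hat q).$$

Therefore

$$\mathsf V\gtrsim2^{D/4}D^{-2}\,w(q^*)\,p\min\{x_2\Lambda,\ x_2^2\}.$$

We have $g_0\lesssim px_2\Lambda$. For $x_2\ge1/2$ this follows from $g_0\le p\Lambda$. Otherwise it follows from $\hat\eta\le2px_2$ and $\delta\le d(\hat q)\le\tilde d\le\Lambda$. With (C.1) and (C.2), this gives $\mathsf V\gtrsim U$.

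It remains to check the second condition in (b). We have $p\le4/(3h_1)\le4s_1/3$. Lemma A.3 shows that $S_1(s_1)\ge1/e$ and $S_2(s_1)\ge S_2(s_2)\ge1/e$. Thus $m_0\ge s_1/e$, and $pk\lesssim km_0\le R_0^*$ by Lemma A.1.

### C.2 Case B: the loss occurs on $[r,s]$, where $F_2=F_0$

Put $q_0=S_2(s)$, $q_2=S_2(r)$ and $q_1=S_1(r)$. Since $L,U>0$, we have $q_0<q_2\le q_1<1$. Write $d=d(q_0)$ and $w_0=w(q_0)$. Then $m_0=sq_0$ and

$$U=\int_{q_0}^{q_2}(-\Phi_2')\,w\,dz.$$

We first choose a point on $F_1$ that represents its loss. Let

$$\delta_1=\min\{d(q_1),\ S_1(s_1)-q_1\}\le d,\qquad g_1=\Phi_1(q_1+\delta_1)-\Phi_1(q_1).$$

Beyond $q_1+\delta_1$, concavity gives $\Phi_1'\le g_1/d(q_1)$. Hence $L\lesssim w(q_1)g_1$, and in particular $g_1>0$.

Let $(p_1,z_1)$ be the first point of $F_1$, in quantile order, with revenue $\Phi_1(q_1)+g_1/2$. Then $s_1<p_1<r$ and $z_1\le q_1+\delta_1/2$. Its excess $E_1$ is at least $g_1/2$, because $\rho_1(r)\ge\rho_1(s)\ge m_0$. Set

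$$D=(z_1-q_0)/d,\qquad\theta=\min\{1,\ 1/(2D)\}.$$

Lemma A.1 gives

$$L\lesssim w(z_1)g_1\lesssim2^{-D}w_0g_1\lesssim\theta^2w_0g_1. \tag{C.4}$$

We now move this point toward $(s,q_0)$. Its quality falls polynomially in $D$, while its weight rises exponentially. In both classes we take $\bar q=q_0+d$.

**Regular class.** In the $(q,\Phi)$ plane, take the point a fraction $\min\{\theta,m_0/E_1\}$ of the way from $(q_0,m_0)$ to $(z_1,m_0+E_1)$. It lies below the concave curve $\Phi_1$. Its quantile satisfies $q_0<q\le q_0+d/2$, and its excess is $E=\min\{\theta E_1,m_0\}$.

Let $-\eta_2$ be the left slope of $\Phi_2$ at $q_2$, and put

$$\eta=\min\{\eta_2,\ E/(q_2-q_0)\}.$$

The line of slope $-\eta$ through our point stays above $m_0$ up to $q_2$, and above $\Phi_2$ afterwards. It is therefore admissible, and

$$\mathsf V\gtrsim w_0\min\{E,\ \eta_2d,\ Ed/(q_2-q_0)\}.$$

Lemma A.1 gives $U\lesssim w_0\eta_2d$. For the other two terms there are two possibilities.

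- If $E=\theta E_1$, then $q_2-q_0\le Dd$ shows that both are at least $\theta^2E_1$, and (C.4) applies.
- If $E=m_0$, use convexity: $m_0-\Phi_2(z)\le m_0(z-q_0)/(q_2-q_0)$ on $[q_0,q_2]$. Integration by parts gives
$$U\le\frac{m_0}{q_2-q_0}\int_{q_0}^{q_2}w\,dz\lesssim w_0m_0\min\Big\{1,\frac d{q_2-q_0}\Big\}.$$

Thus $\mathsf V\gtrsim\min\{L,U\}$. Finally, $pq\le2m_0$ and $q\ge q_0$ give

$$p\min\{k,nq\}\le2s\min\{k,nq_0\}\lesssim sJ(q_0)\le R_0^*.$$

This proves (b).

**MHR class.** Define $(p,q)$ by

$$p=(1-\theta)s+\theta p_1,\qquad q=q_0^{1-\theta}z_1^\theta\le q_0+d/2.$$

Convexity of $Z_1$ gives $q\le S_1(p)$. Lemma A.3 gives $q_0\ge1/e$, so

$$s/e\le m_0\le p_1\le p\le s.$$

In particular $pk\lesssim km_0\le R_0^*$, as (b) requires. Concavity of the logarithm gives $\log(pq/m_0)\ge\theta\log(1+E_1/m_0)$. Since $E_1\le em_0$, it follows that $E\gtrsim\theta g_1$.

Let $\ell_1$ support $Z_1$ at $p_1$, with slope $h_1$, and put $x_1=p_1h_1-1$. Revenue under $F_1$ rises by a further $g_1/2$ within quantile distance $d$ of $z_1$. Lemma A.3 therefore gives $x_1>0$ and

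$$g_1/2\le p_1\min\{\bar x^2,\ \bar xd\},\qquad\bar x=\min\{x_1,1\}.$$

With $\xi=\theta\bar x/2$, inequality (C.4) becomes

$$L\lesssim w_0\min\{E,\ p\xi d,\ p\xi^2\}. \tag{C.5}$$

It remains to find admissible lines through $(p,q)$. Let $\ell_0$ be the supporting line of $Z_0$ at $s$ with slope $1/s$. Put

$$\alpha=\ell_0(p_1)-\ell_1(p_1),\qquad\beta=\ell_0(s)-\ell_1(s)\ge0.$$

Then $\alpha-\beta=(h_1-1/s)(s-p_1)\ge0$, and

$$\ell_0(p)-\Gamma(q)=\theta\alpha,\qquad\ell_1(p)-\Gamma(q)=-(1-\theta)\beta.$$

*A steep line.* The line $(1-\theta)\ell_0+\theta\ell_1$ exceeds $\Gamma(q)$ at $p$ by $\theta(1-\theta)(\alpha-\beta)\ge0$. Shift it down so that it passes through $(p,q)$. Since $(1-\theta)/s+\theta/p_1\ge1/p$, its slope is at least $(1+\theta x_1)/p$.

*A shallow line.* Let $h_2\in(0,1/s]$ be the right slope of $Z_2$ at $r$, and let $h^*=1/s-\theta(h_1-1/s)$. Consider the line through $(p,q)$ with slope $\max\{h_2,h^*\}\le1/s$.

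It lies below $\ell_0$ on $[p_1,\infty)$, because $\alpha\ge(h_1-1/s)(s-p_1)$. In particular, it lies below $Z_0(r)=Z_2(r)$ at $r$. Its slope is at least $h_2$, so it lies below $Z_2$ on $[0,r]$. It is therefore admissible. Moreover,

$$1-ph^*=\theta(1-p_1/s)+\theta p(h_1-1/s)\ge\theta x_1.$$

With $x_2=1-ph_2$, this line thus has slope at most $(1-\min\{x_2,\theta x_1\})/p$.

*A second shallow line, when $\theta<1$.* The line $\frac{\Gamma(q)}{\ell_0(p)}\,\ell_0$ passes through $(p,q)$ and lies below $\max\{\ell_0,0\}\le Z_0$. We have $\ell_0(p)=\Gamma(q_0)-1+p/s\le p/s$. Hence one minus $p$ times its slope is at least

$$1-\frac ps+\ell_0(p)-\Gamma(q)=\Gamma(q_0)-\Gamma(q)=\theta\log\frac{z_1}{q_0}\ge\theta Dd=\frac d2.$$

Set $x_-=x_2$ if $\theta=1$, and $x_-=\max\{x_2,d/2\}$ if $\theta<1$. In the first case $x_2\ge1-p_1/s>0$. The lines above show that $(p,q)$ is a peak with $x=\min\{\xi,x_-\}$ and $\eta=px$. Its score satisfies

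$$\mathsf V\gtrsim w_0\min\{E,\ pxd,\ px^2\}.$$

If $x=\xi$, then (C.5) gives $\mathsf V\gtrsim L$. Otherwise $x_2\le x<1/2$, and it suffices to prove

$$U\lesssim w_0\,p\min\{xd,\ x^2\}. \tag{C.6}$$

On $[r,s]$ the hazard of $F_2$ is at least $h_2$. Therefore

$$-\phi_2(v)\le1/h_2-v\le2px_2+p-v.$$

*If $\theta=1$,* then $p=p_1<r$. Thus $-\phi_2\le2px_2$ on $[r,s]$, which gives $U\lesssim w_0px_2d$. Also $\rho_2'\le x_2$ there, and $s-r\le1/h_2-p\le2px_2$. This gives $U\le2w_0px_2^2$.

*If $\theta<1$,* then at quantile $z\in[q_0,q_2]$,

$$p-v\le s-v\le\frac{\log(z/q_0)}{h_2}\le2ep\,(z-q_0).$$

Lemma A.1 gives $U\lesssim w_0\,pd\,(x_2+d)$. Since $x\ge\max\{x_2,d/2\}$, this implies (C.6). ∎

## Appendix D. When the Bids Do Help

### D.1 Proof of Theorem 3.2

Here $w(q)=n(1-q^k)\ge n(1-q)$, and $R_F^*\in[k,2k]$ throughout the band. It therefore suffices to treat additive regret.

**Fixed reserves.** Let $F_1$ be uniform on $[1,2]$. Let $F_2$ have hazard $0$ below $1$, hazard $1/4$ on $[1,3/2)$, and hazard $1/(2-v)$ on $[3/2,2)$. Both are MHR.

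By (2.2), a reserve $r\ge5/4$ loses $\Omega(n)$ under $F_1$, where $\phi=2v-2$. A reserve $r\le5/4$ loses $\Omega(n)$ under $F_2$, where $\phi=v-4$ on $[1,3/2)$. Hence $\Delta_{\rm res}\gtrsim n$.

**An adaptive auction.** Give each bidder the reserve that maximizes empirical posted-price revenue on the other $k$ bids. Serve a bidder who is among the $k$ highest and meets this reserve, and charge the critical bid. This is dominant-strategy truthful.

Let $\hat q$ be the quantile of one bidder's reserve. Let $s\ge1$ be a monopoly price, with quantile $q^*$, and put $\Psi(q)=\Phi(q^*)-\Phi(q)$. Each bidder's contribution to regret is a nonnegative term multiplied by the indicator of being among the $k$ highest. Dropping this indicator bounds total regret by $n\,\mathbb E\Psi(\hat q)$.

Let $\mathbb G$ be the empirical CDF of the $k$ rival quantiles minus the identity. Empirical optimality gives

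$$\Psi(\hat q)\le v(\hat q)\big(\mathbb G(\hat q)-\mathbb G(q^*)\big)+\big(v(\hat q)-s\big)\mathbb G(q^*). \tag{D.1}$$

Since $\mathbb E\sup|\mathbb G|\lesssim k^{-1/2}$, this proves the regular case.

Under MHR we use the quadratic growth observed in [14] and a standard peeling argument. Lemma A.3 gives $v(q)\le s(1-\log(q/q^*))$, so

$$\Psi(q)\ge s\big(q\log(q/q^*)-q+q^*\big)\ge(q-q^*)^2/2.$$

Fix $\delta\le2$. On the set $\{\Psi\le\delta^2\}$ we have $|q-q^*|\lesssim\delta$. We also have $|v(q)-s|\lesssim\delta$ there, because $q^*\ge1/e$ and $q^*|v(q)-s|\le2|q-q^*|+\Psi(q)$.

By the maximal inequality for the uniform empirical process, the supremum of the absolute value of the right side of (D.1) over this set has second moment $O(\delta/k)$. Markov's inequality gives

$$\Pr[\delta^2/4<\Psi(\hat q)\le\delta^2]\lesssim\frac1{k\delta^3}.$$

Summing over dyadic $\delta\ge k^{-1/3}$ yields $\mathbb E\Psi(\hat q)\lesssim k^{-2/3}$.

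In both classes, $\Delta_{\rm all}\lesssim n/\kappa(k)$. ∎

### D.2 The example in Section 1.1

The virtual values are $2v-4$ on $[0,4]$ and $2v-3$ on $[1,3]$. A reserve $r\le1.9$ loses at least $0.1\,(0.4875^n-0.475^n)$ under the first distribution. A reserve $r\ge1.9$ loses at least $0.6\,(0.45^n-0.4^n)$ under the second.

The adaptive auction is optimal under the second distribution. Under the first, it errs only if all bids lie in $[1,2]$, and it then loses at most $1$ in virtual surplus. Its regret is at most $4^{-n}$. Theorem 3.1 therefore fails for general ambiguity sets, even those with two MHR members.
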